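\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Bnat}{{\mathcal B^{nat}}}
\newcommand{\Csf}{{\mathcal C}}
\newcommand{\hilbert}{{\mathcal H}}
\newcommand{\M}{{\mathbf M}}

\begin{document}

\title[Sharp forms of the B\'aez-Duarte criterion]
{Sharp forms of the B\'aez-Duarte criterion for the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_a(x)$ be the fractional part of $1/(ax)$ and let $\chi=\chi_{(0,1]}$. B\'aez-Duarte proved that the Riemann hypothesis holds exactly when $\chi$ lies in the $L_2$-closed span of the $\rho_a$, $a\in\Nat$. We replace $L_2$ by any Banach function space $E$ that is stable under dilations and contains the subcritical powers of $x$. We show that the approximation is possible in $E$ if and only if no non-trivial zero $w$ of $\zeta$ makes $x^{w-1}$ a bounded functional on $E$. This gives the exact threshold for the criterion in weighted, uniform and Lorentz norms, and it settles the $L_p$ case. We also prove that under the Riemann hypothesis the series $-\sum\mu(a)\rho_a$ can be ordered so that the squared $L_2$ distance from $\chi$ to its first $n$ terms is asymptotic to $(2\log n)^{-1}\sum_w m_w^2/|w|^2$, where $m_w$ is the multiplicity of $w$. No sum of $n$ dilates with bounded coefficients does asymptotically better.
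\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is the M\"obius function, $\chi=\chi_{(0,1]}$, $\hilbert=L_2(0,\infty)$, and
$$
\rho(x)=x-[x],\qquad \rho_a(x)=\rho\Big(\frac1{ax}\Big),\qquad r_a=\rho_a-\frac{\rho_1}a .
$$
The letter $w=\beta+i\gamma$ stands for a non-trivial zero of $\zeta$, $m_w$ for its multiplicity, and $\Theta$ for the supremum of the $\beta$. Sums over $w$ or $\gamma$ run over distinct zeros. Let $\B$ be the span of the $\rho_a$ with real $a\ge1$, and $\Bnat$ the span of those with $a\in\Nat$. Let $\Csf\subset\Bnat$ be the span of the $r_a$ with $a$ squarefree. Its elements vanish for $x>1$.

Nyman \cite{nyman} and Beurling \cite{beurling} showed that the Riemann hypothesis amounts to $\chi\in\overline\B$ in $\hilbert$, and B\'aez-Duarte \cite{BD} showed that $\B$ may be replaced by $\Bnat$. The set of dilations cannot be reduced below the squarefree integers, because the coefficients of approximants from $\Bnat$ must tend to $-\mu(a)$. We ask how far the \emph{norm} can be changed.

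Let $E$ be a Banach function space on $(0,1)$ in the sense of \cite[Ch.~1]{BSh}: a Banach lattice of measurable functions, with the Fatou property, such that $L_\infty\subset E\subset L_1$. Its elements are extended by zero to $x>1$. The associate space $E'$ consists of the $g$ such that $fg$ is integrable for all $f\in E$, and each such $g$ defines a bounded functional. We call $E$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] the maps $f(x)\mapsto f(ax)$, $1\le a\le2$, are uniformly bounded on $E$;
\item[(A2)] $x^{-\alpha}\in E$ for every $\alpha<\Theta$.
\end{enumerate}
A zero with $x^{w-1}\in E'$ is an evident obstacle to approximating $\chi$. Our main theorem says that there is no other.

\begin{theorem}\label{main}
For an admissible space $E$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\chi$ lies in the closure of $\Csf$ in $E$.
\item[(b)] $\chi$ lies in the closure of $\{\chi F: F\in\B\}$ in $E$.
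\item[(c)] No non-trivial zero $w$ of $\zeta$ satisfies $x^{w-1}\in E'$.
\end{enumerate}
The implications {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} hold in every Banach function space.
\end{theorem}

The case $E=L_2$ is B\'aez-Duarte's theorem. Among the stronger consequences, the Riemann hypothesis is equivalent to each of the statements
$$
\inf_{F\in\Csf}\int_0^1|1-F(x)|^2\log\frac ex\,dx=0,\qquad
\inf_{F\in\Csf}\ \sup_{0<x\le1}|1-F(x)|\sqrt x\,\log\frac ex=0,
$$
and both become false if the logarithm is raised to a power greater than $1$. In the Lorentz scale the criterion holds in $L_{2,q}$ for all $q>1$, while the approximation is impossible in $L_{2,1}$. Neither (A1) nor (A2) can be omitted, as we show in Section \ref{cors}, although we do not claim that they are the weakest possible conditions.

The theorem also gives the extension to $L_p$ proposed in \cite[\S3]{BD}. If $\zeta$ has no zero in $\Re s>1/p$, Lee \cite{lee} and Balazard and Saias \cite{notes1} obtained approximation from $\Bnat$ in $L_r$ for $r<p$; see \cite{DO} for a Hilbert space version of the criterion for such half-planes. We reach $L_p$ itself and the smaller spaces $L_{p,q}$ with $1<q<p$, for which the discrete criterion is left open in \cite[Remark 4.3]{lorentz}.

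Our second result concerns the speed of approximation in $\hilbert$. Put
$$
C_0=\sum_w\frac{m_w^2}{|w|^2},
$$
and assume the Riemann hypothesis for the rest of this paragraph. Burnol \cite[Theorem 1.3]{burnol}, sharpening \cite{notes3}, proved that
\begin{equation}\label{slow}
\|\chi-F\|_\hilbert^2\ge\frac{C_0-o(1)}{\log N}\qquad(N\to\infty)
\end{equation}
for all $F$ in the span of the $\rho_a$ with real $1\le a\le N$. Let $d_N$ be the distance from $\chi$ to the span of $\rho_1,\dots,\rho_N$. Balazard's estimate $d_N^2\ll(\log\log N)^{-2/3}$ in \cite{BD} was improved to $(\log N)^{-1/2+o(1)}$ by Balazard and de Roton \cite{BdR}. Bettin, Conrey and Farmer \cite{BCF} obtained $d_N^2\sim C_0/\log N$ under the further hypothesis $\sum_{|\gamma|\le T}|\zeta'(w)|^{-2}\ll T^{3/2-\delta}$. All these upper bounds come from damping the coefficients of the \emph{natural approximation}
$$
F_N=\sum_{a\le N}\mu(a)\rho_a,
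$$
which diverges in $\hilbert$ \cite{IUO}. In Theorem \ref{rate} we leave the coefficients as they are and change only the order of the terms. With no further hypothesis we obtain
$$
\Big\|\chi+\sum_{k\le n}\mu(a_k)\rho_{a_k}\Big\|_\hilbert^2\sim\frac{C_0}{2\log n},
$$
and this is optimal. In particular, the bound \eqref{slow} is attained by sums of only $N^{1/2+o(1)}$ terms with coefficients $\pm1$.

Theorem \ref{main} is proved by duality. As in Beurling's argument \cite{beurling}, we continue the Mellin transform of an annihilating functional and examine its poles. A pole is isolated by dividing $\zeta(s)$ by a power of $s-w$, a device from the theory of mean-periodic functions \cite{schwartz}. Two further points are needed for integer dilations. An estimate resembling Dirichlet's hyperbola method still continues the transform some distance past $\Theta$, and this partial continuation turns out to be enough.

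\section{The Proof}

\subsection{Two technical lemmas}
We write $s=\sigma+it$. The first lemma collects known facts.

\begin{lemma}\label{known}
{\rm(i)} Let $\theta>\Theta$, $\theta\ne1$ and $\epsilon>0$. Then $1/\zeta(s)\ll|s|^\epsilon$ for $\sigma\ge\theta$. On the line $\sigma=\theta$ we have $\zeta(s)\ll|s|^\epsilon$ and, uniformly in $N$,
$$
\sum_{n\le N}\mu(n)n^{-s}\ll|s|^\epsilon .
$$
{\rm(ii)} For $-1\le\sigma\le2$ and $|t|\ge2$,
$$
\log|\zeta(s)|=\sum_{|\gamma-t|\le1}m_w\log|s-w|+O(\log|t|).
$$
There are arbitrarily large $t$ for which $|\zeta(\sigma\pm it)|\ge t^{-O(1)}$ throughout $-1\le\sigma\le2$.
\end{lemma}

In (i), the bounds for $\zeta^{\pm1}$ are Littlewood's (\cite[\S14.2]{titchmarsh}, with $\Theta$ in place of $1/2$), and the bound for the partial sums follows from \cite[Lemme 2]{notes1}, also quoted as \cite[Lemma 2.1]{BD}. All three are trivial when $\theta>1$. Part (ii) is \cite[Theorems 9.6(B) and 9.7]{titchmarsh}.

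In this section we use the variable $y=1/x$. Elements of $E$ are then functions of $y\ge1$, equal to zero for $y<1$. The Mellin transform becomes
$$
\M f(s)=\int_0^\infty f(y)\,y^{-s-1}\,dy,
$$
and by \cite[(2.1.5)]{titchmarsh}
\begin{equation}\label{mellin}
\M\rho_a(s)=-a^{-s}\,\frac{\zeta(s)}s\qquad(0<\sigma<1).
\end{equation}
For $a\ge1$ we have
\begin{equation}\label{ra}
r_a(y)=\frac{[y]}a-\Big[\frac ya\Big],\qquad |r_a(y)|\le\min\Big(1,\frac ya\Big).
\end{equation}

Fix a small $\epsilon>0$ and put $\alpha=\Theta-\epsilon$ and $\theta=\Theta+\epsilon$. We arrange that $\theta\neq1$ and $\theta<\frac32\Theta<\frac{16}9\alpha$. Let $V$ and $V_1$ be the Banach spaces of measurable functions on $[1,\infty)$ with the norms
$$
\|f\|_V=\sup_{y\ge1}\,y^{-\alpha}|f(y)|,\qquad
\|c\|_{V_1}=\sup_{a\ge1}\,a^{1-3\Theta/2}|c(a)|.
$$
Condition (A2) gives $\|f\|_E\ll\|f\|_V$, and \eqref{ra} gives $\|r_a\|_V\le a^{-\alpha}$.

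Let $a^*$ be the largest squarefree integer not exceeding $a$. Filaseta and Trifonov \cite{FT} proved that the gaps between squarefree integers near $a$ are $O(a^{1/5}\log 2a)$. We only need that they are $O(a^{2/9})$. The error made in moving each dilation $a$ to $a^*$ is measured by
$$
\Delta c=\int_1^\infty c(a)\,(r_a-r_{a^*})\,da .
$$

\begin{lemma}\label{discrete}
With $Z$ running through $1,2,4,\dots$,
\begin{equation}\label{delta}
\|\Delta c\|_V\ll\sum_Z\Big(\int_Z^{2Z}|c(a)|\,da\Big)^{1-\alpha}\Big(Z^{-7/9}\sup_{[Z,2Z]}|c|\Big)^{\alpha}.
\end{equation}
In particular $\Delta$ is a bounded operator from $V_1$ to $V$.
\end{lemma}

\begin{proof}
Fix $y$. By \eqref{ra}, $r_a(y)$ is the difference of two monotone functions of $a$ with values in $[0,y/a]$. So its total variation on $[Z^*,2Z]$ is $O(y/Z)$. Summing over the gaps between squarefree integers, we get
$$
\int_Z^{2Z}|r_a(y)-r_{a^*}(y)|\,da\ll Z^{2/9}\cdot\frac yZ .
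$$
Since also $|r_a-r_{a^*}|\le2$,
$$
\int_Z^{2Z}|c(a)|\,|r_a(y)-r_{a^*}(y)|\,da\ll
\min\Big(\int_Z^{2Z}|c|,\ \ yZ^{-7/9}\sup_{[Z,2Z]}|c|\Big).
$$
Now \eqref{delta} follows from $\min(A,B)\le A^{1-\alpha}B^\alpha$. If $\|c\|_{V_1}\le1$, the term of index $Z$ is $O(Z^{3\Theta/2-16\alpha/9})$, and the series converges.
\end{proof}

\subsection{The proof proper of Theorem \ref{main}}
Plainly (a) implies (b). Suppose that $x^{w-1}\in E'$. By \eqref{mellin} we have $\M(\chi\rho_a)(w)=1/(a(w-1))$ for $a\ge1$, and likewise at $\bar w$. Hence the bounded functional
$$
f\mapsto(w-1)\M f(w)-(\bar w-1)\M f(\bar w)
$$
vanishes at every $\chi\rho_a$. Its value at $\chi$ is $1/\bar w-1/w\ne0$. Thus (b) implies (c).

Now let $E$ be admissible and assume (c). Let $\Lambda$ be a bounded linear functional on $E$ that vanishes on $\Csf$. By the Hahn--Banach theorem it suffices to prove that $\Lambda\chi=0$. Put
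$$
\Phi(s)=\Lambda(y^s)\qquad(\sigma<\alpha).
$$
The map $s\mapsto y^s$ is bounded and holomorphic in this half-plane, with values in $V$. So $\Phi$ is bounded and holomorphic there.

\medskip
\noindent\emph{Step 1. Continuation of $\Phi$.}
Let $0<\sigma<\alpha$. For $y\ge1$, \eqref{mellin} gives
$$
\int_1^\infty r_a(y)\,a^{s-1}\,da=-\frac{\zeta(s)}s\,y^s-U_s(y),
$$
where
$$
U_s(y)=\int_0^1\rho\Big(\frac ya\Big)a^{s-1}\,da+\frac{\rho(y)}{1-s}.
$$
The integral $\int_1^\infty r_{a^*}a^{s-1}da$ is a series of elements of $\Csf$ that converges absolutely in $V$, so $\Lambda$ annihilates it. Therefore
\begin{equation}\label{cont}
-\frac{\zeta(s)}s\,\Phi(s)=\Lambda\Delta(a^{s-1})+\Lambda U_s .
\end{equation}
By Lemma \ref{discrete}, the first term on the right is bounded and holomorphic for $\sigma<\frac32\Theta$. The second is holomorphic for $\sigma>0$, apart from a possible simple pole at $1$, and it is $O(1/\sigma+1/|s-1|)$.

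It follows that $(s-1)\zeta(s)\Phi(s)$ continues holomorphically to a neighbourhood of the strip $\alpha/2\le\sigma\le\theta$, and is $O(|s|^2)$ on this strip. The only possible poles of $\Phi$ in the strip are zeros of $\zeta$.

\medskip
\noindent\emph{Step 2. There are no poles.}
Suppose that $\Phi$ has a pole at $w$. Then $\zeta\Phi$ vanishes at $w$ to order exactly $j-1$, for some $1\le j\le m_w$. Choose $\varphi\in C_c^\infty(1,2)$ with $\M\varphi(w)\ne0$, and put
$$
K(s)=\frac{(s-1)\zeta(s)\,\M\varphi(s)}{(s-w)^j}.
$$
This function is entire, and for every $B>0$ it is $O((1+|s|)^{-B})$ in the half-plane $\sigma\ge-B$. Hence $K=\M k$, where $k(y)=0$ for $y<1$ and $k(y)\ll_B y^{-B}$. In our strip $K\Phi$ has exactly one pole, at $w$, and it is simple. Call its residue $R_w\ne0$.

Let $f$ be a bounded measurable function on $[1,\infty)$, and put
$$
(k*f)(y)=\int_1^\infty k(a)f(y/a)\,\frac{da}a .
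$$
By (A1), the norm of $f\mapsto f(\cdot/a)$ on $E$ grows at most like a power of $a$. Minkowski's integral inequality holds in $E$, since $E''=E$ \cite[Ch.~1, Theorem 2.7]{BSh}. So $\|k*f\|_E\ll\|f\|_E$. The Mellin inversion integral for $k*f$ on $\sigma=\alpha/2$ converges in $V$, and thus
$$
\Lambda(k*f)=\frac1{2\pi i}\int_{(\alpha/2)}K\Phi\,\M f\,ds
=-R_w\,\M f(w)+\frac1{2\pi i}\int_{(\theta)}K\Phi\,\M f\,ds .
$$
Applying this to $|f(y)|y^{i\gamma}$, we find a constant $C$ such that
$$
\int_1^\infty|f|\,y^{-\beta-1}dy\le C\|f\|_E+C\int_1^\infty|f|\,y^{-\theta-1}dy .
$$
Choose $y_0\ge1$ with $Cy_0^{\beta-\theta}\le1/2$. If $f$ vanishes for $y<y_0$, the last term is at most half of the left side, which is then at most $2C\|f\|_E$. For an arbitrary $f\in E$, apply this to $\min(|f(y/y_0)|,n)$ and let $n\to\infty$. We obtain $\int_1^\infty|f|y^{-\beta-1}dy<\infty$. This says that $x^{w-1}\in E'$, contrary to (c).

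\medskip
\noindent\emph{Step 3. A formula for $\Lambda$ on test functions.}
Let $f\in C_c^\infty(1,\infty)$, and put
\begin{equation}\label{c}
c(a)=\frac1{2\pi i}\int_{(\theta)}\frac{s\,\M f(s)}{\zeta(s)}\,a^{s-1}ds
=\sum_{d\ge1}\frac{\mu(d)}d\,f'\Big(\frac ad\Big).
\end{equation}
The second expression is obtained by moving the line to $\sigma=2$. We claim that
\begin{equation}\label{formula}
\Lambda f=-\Lambda\Delta c .
\end{equation}
Indeed, $\Lambda f=\frac1{2\pi i}\int_{(\alpha/2)}\Phi\,\M f\,ds$. By Step 2 we may move the line to $\sigma=\theta$, crossing at the heights supplied by Lemma \ref{known}(ii). There we substitute for $\Phi$ from \eqref{cont}. The function $s\,\M f(s)\Lambda U_s/\zeta(s)$ is holomorphic and $O(|s|^{-2})$ for $\sigma\ge\theta$, so its integral is zero. The other term gives $-\Lambda\Delta c$, because the integral in \eqref{c} converges in $V_1$.

\medskip
\noindent\emph{Step 4. Conclusion.}
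Put $g_N=\sum_{n\le N}\mu(n)/n$ and
$$
e_N=\chi+\sum_{n\le N}\mu(n)r_n,
$$
so that $\Lambda e_N=\Lambda\chi$. Choose $\psi\in C_c^\infty(\frac12,2)$, $\psi\ge0$, such that the functions $\psi_Y(y)=\psi(y/Y)$, $Y=1,2,4,\dots$, add up to $1$ on $[1,\infty)$. Each $e_N$ is bounded, so $\sum_Y\psi_Ye_N$ converges in $V$ and
$$
\Lambda\chi=\sum_Y\Lambda(\psi_Ye_N).
$$
For $y\le N$ we have $e_N(y)=g_N[y]$, and $g_N\to0$ by the prime number theorem. So each term of this series tends to $0$ as $N\to\infty$. By dominated convergence, it remains to show that for $Y\ge4$
\begin{equation}\label{goal}
\Lambda(\psi_Ye_N)\ll Y^{-\epsilon}.
\end{equation}
This bound and all those below are uniform in $N$.

Put $T=Y^{1-\alpha+2\epsilon}$, so that $1\le T\le Y$. Fix $\varphi_0\in C_c^\infty(0,1)$ with integral $1$, and set
$$
\bar e(y)=\int\varphi_0(v)\,e_N(ye^{v/T})\,dv,\qquad f=\psi_Y\bar e .
$$
By \eqref{ra}, $e_N$ is a step function with jumps only at integers, and its jump at $m$ is bounded by a constant times the number of divisors of $m$. Hence $e_N(ye^{v/T})-e_N(y)\ll Y^{1+\epsilon}/T$ for $Y/2\le y\le2Y$ and $0\le v\le1$. Also $\bar e(y)\ll Y^{1+\epsilon}$ in this range, and
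$$
y\bar e\,'(y)=-T\int\varphi_0'(v)\big(e_N(ye^{v/T})-e_N(y)\big)\,dv .
$$
It follows that
\begin{equation}\label{rough}
\|\psi_Ye_N-f\|_V\ll Y^{1+\epsilon-\alpha}/T=Y^{-\epsilon},\qquad f'\ll Y^\epsilon .
\end{equation}
Let $c$ be given by \eqref{c}. The sum there involves only $a/(2Y)\le d\le2a/Y$. Thus $c(a)=0$ for $a\le Y/2$, and $c(a)\ll Y^\epsilon$ for all $a$.

On average $c$ is much smaller. On the line $\sigma=\theta$, Lemma \ref{known}(i) gives
$$
s\,\M e_N(s)=1+\zeta(s)\Big(g_N-\sum_{n\le N}\frac{\mu(n)}{n^s}\Big)\ll|s|^\epsilon ,
$$
and therefore
$$
\M\bar e(s)=\M e_N(s)\int\varphi_0(v)e^{sv/T}dv\ll|s|^{\epsilon-1}(1+|t|/T)^{-3}.
$$
By Plancherel's theorem, the squared norm of $(y\frac d{dy})^l\bar e$ in $L_2(y^{-2\theta-1}dy)$ is $O(1)$ for $l=0$, and $O(T^{2l-1+2\epsilon})$ for $l=1,2$. By Leibniz's rule the same bounds hold for $f$. Since $1/\zeta(s)\ll T^\epsilon(1+|s|/T)$ on our line, \eqref{c} gives
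$$
\int_0^\infty|ac(a)|^2a^{-2\theta-1}da
\ll T^{2\epsilon}\int\big(|s|^2+T^{-2}|s|^4\big)|\M f(s)|^2dt\ll T^{1+4\epsilon}.
$$
By the Cauchy--Schwarz inequality, $\int_Z^{2Z}|c|\ll Z^\theta T^{1/2+2\epsilon}$. Now \eqref{formula} and Lemma \ref{discrete} yield
$$
\Lambda f\ll\sum_{Z\ge Y/2}\big(Z^\theta T^{1/2+2\epsilon}\big)^{1-\alpha}\big(Z^{-7/9}Y^\epsilon\big)^\alpha
\ll Y^{\frac12(1-\Theta^2)-\frac79\Theta+O(\epsilon)}.
$$
The series converges because the exponent of $Z$ is $\Theta(\frac29-\Theta)+O(\epsilon)<0$. As $\Theta\ge1/2$, the exponent of $Y$ is at most $-\frac1{72}+O(\epsilon)$, with an absolute implied constant. For small $\epsilon$ this and \eqref{rough} prove \eqref{goal}, and with it the theorem. \qed

\section{Two corollaries and an optimal approximating sequence}\label{cors}

\subsection{The corollaries}
We first describe the norms that give a criterion for the Riemann hypothesis.

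\begin{corollary}\label{critical}
Let $E$ satisfy {\rm(A1)}, and suppose that $x^{-\alpha}$ belongs to both $E$ and $E'$ for all $\alpha<1/2$. If $x^{-1/2}\notin E'$, then the Riemann hypothesis is equivalent to $\chi\in\overline\Csf$ in $E$. If $x^{-1/2}\in E'$, then $\chi$ cannot be approximated in $E$ even by restrictions of elements of $\B$.
\end{corollary}

\begin{proof}
In the first case (c) is equivalent to the Riemann hypothesis, which in turn gives (A2). In the second case (c) fails, since there are zeros on the critical line.
\end{proof}

For example, let $W:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing, with $W(u+1)\sim W(u)$. The corollary applies to the norms
$$
\Big(\int_0^1|f(x)|^2\,W(\log\tfrac1x)\,dx\Big)^{1/2},\qquad
\operatorname*{ess\,sup}_{0<x<1}\ |f(x)|\sqrt x\;W(\log\tfrac1x).
$$
For both, the first case occurs exactly when $\int_0^\infty du/W(u)=\infty$. The corollary also applies to every rearrangement-invariant $E$ such that $L_r\subset E\subset L_p$ whenever $1\le p<2<r$. The first case then occurs exactly when $E\not\subset L_{2,1}$.

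\begin{corollary}\label{lp}
Let $1<p\le2$ and $1<q\le\infty$. Then $\chi\in\overline{\Bnat}$ in the Lorentz space $L_{p,q}(0,\infty)$ if and only if $\zeta(s)\neq0$ for $\sigma>1/p$. For $q=1$ the necessary and sufficient condition is that $\zeta(s)\ne0$ for $\sigma\ge1/p$.
\end{corollary}

\begin{proof}
The space $E=L_{p,q}(0,1)$ satisfies (A1), and $E'=L_{p',q'}(0,1)$. So $x^{w-1}\in E'$ exactly when $\beta>1/p$, or when $\beta=1/p$ and $q=1$. Thus the stated condition is (c). It implies $\Theta\le1/p$, and hence (A2). Finally, approximation from $\Bnat$ on $(0,\infty)$ follows from (a) and implies (b).
\end{proof}

Taking $q=p$ gives the $L_p$ criterion. Combined with the zero-free half-plane $\sigma>7/8$ of the recent preprint \cite{quasi}, which we use nowhere else, the corollary gives $\chi\in\overline{\Bnat}$ in $L_{8/7,q}$ for every $q>1$.

The next two examples show, under the Riemann hypothesis, that neither admissibility condition can be dropped.

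First let $E=L_1(v\,dx)$ with $v=1+|\Re x^{w-1}|$. Then (A2) holds, and so does (c), because $x^{-1/2}/v$ is unbounded. But $\Re x^{w-1}\in E'$ annihilates $\Csf$ and not $\chi$.

Next let $x_j=1/(2^j)!$ and $\|f\|_E=\operatorname*{ess\,sup}|f|/v$, where now
$$
v(x)=\min\Big(x^{-1/2},\ \min_j\max(x/x_j,\,x_j/x)^2\Big).
$$
Then (A1) holds. Since $v(x)=x^{-1/2}$ at the points $\sqrt{x_jx_{j+1}}$, the integral $\int_0^1v\,x^{-1/2}dx$ diverges, and (c) holds. But $v(x_j)=1$, and any $F\in\Bnat$ tends to $0$ as $x\uparrow x_j$ when $j$ is large. Hence $\|\chi-\chi F\|_E\ge1$.

\subsection{The approximating sequence}
From now on we assume the Riemann hypothesis, and $\|\cdot\|$ is the norm of $\hilbert$.

\begin{theorem}\label{rate}
Under the Riemann hypothesis there is an enumeration $a_1,a_2,\dots$ of the squarefree integers such that
$$
\Big\|\chi+\sum_{k\le n}\mu(a_k)\rho_{a_k}\Big\|^2\sim\frac{C_0}{2\log n},
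\qquad \max_{k\le n}a_k=n^{2+o(1)}.
$$
On the other hand, every finite sum with real $b_k\ge1$ and $\sum|c_k|\le n$ satisfies
\begin{equation}\label{lower}
\Big\|\chi+\sum_kc_k\rho_{b_k}\Big\|^2\ge\frac{C_0-o(1)}{2\log n}.
\end{equation}
\end{theorem}

The enumeration is built from the zeros of $\zeta$. We first complete a short natural approximation by an integral with a very small density. We then imitate this density by a sparse set of integers. Norms are computed from \eqref{mellin} and Plancherel's formula $\|f\|^2=\frac1{2\pi}\int|\M f(\frac12+it)|^2dt$.

We write $z=\xi+it$. The constant $m^2$ in the next lemma is the one found by Grenander and Rosenblatt \cite{GR} and Burnol \cite{burnol}.

\begin{lemma}\label{kernel}
Let $m\ge1$ and $\kappa>0$. There are $\delta\in(0,\frac12)$, $c>0$ and a smooth real function $h_m$, supported in $[\delta,1-\delta]$, with $\int h_m^2\le(1+\kappa)m^2$ and the following properties. If $\phi_m(z)=\int h_m(u)e^{-zu}du$, then $1-\phi_m$ vanishes to order at least $m$ at $0$, and
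\begin{equation}\label{phi}
\phi_m(z)\ll e^{-c\sqrt{|z|}}\max\big(e^{-\delta\xi},e^{-(1-\delta)\xi}\big).
\end{equation}
Moreover $h_1\ge0$.
\end{lemma}

\begin{proof}
On $(\delta,1-\delta)$ put $h_m(u)=q(u)\exp\big(-\frac\delta{u-\delta}-\frac\delta{1-\delta-u}\big)$. Here $q$ is the unique polynomial of degree less than $m$ for which $\int h_m=1$ and $\int u^jh_m=0$ for $1\le j<m$. As $\delta\to0$ the exponential factor tends boundedly to $1$. So $q$ tends to $\sum_{j<m}\ell_j(0)\ell_j$, where the $\ell_j$ are the orthonormal Legendre polynomials on $[0,1]$, and
$$
\int h_m^2\to\sum_{j<m}\ell_j(0)^2=\sum_{j<m}(2j+1)=m^2 .
$$
Fix $\delta$ small enough. Cauchy's inequality for $e^{-\delta/u}$ and Leibniz's rule give $|h_m^{(r)}|\le(Ar^2)^r$ for all $r\ge1$, with a constant $A$. Integrating by parts $[\sqrt{|z|/(eA)}\,]$ times proves \eqref{phi}.
\end{proof}

\begin{proposition}\label{density}
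Let $0<\kappa\le1/30$. For every large integer $L$, and $X=L^{180}$, there is a real function $f$ supported in $[X,e^L]$ such that $|f(a)|\le L^5a^{\kappa-1/2}$ and
$$
\Big\|\chi+F_X+\int f(a)\rho_a\,da\Big\|^2\le\frac{(1+\kappa)C_0+2\kappa}L .
$$
\end{proposition}

\begin{proof}
Let $R$ be a large number depending only on $\kappa$. Implied constants may depend on $\kappa$ and $R$ unless they are called absolute. Put
$$
H=L^4,\qquad\eta=L^{-9/10},\qquad\Omega=\{z:\xi\ge-\eta,\ |t|\le H\}.
$$
Call an ordinate $\gamma$ \emph{low} if $|\gamma|\le R$, and \emph{high} if $R<|\gamma|\le H+1$. For high ordinates put $L_\gamma=L/\log^2|\gamma|$. Define
$$
G(z)=\prod_{\gamma\ \mathrm{low}}\big(1-\phi_{m_w}(L(z-i\gamma))\big)
\prod_{\gamma\ \mathrm{high}}\big(1-\phi_1(L_\gamma(z-i\gamma))\big)^{m_w}.
$$
Only a fixed finite set of kernels occurs, so we may use common values of $\delta$ and $c$ in \eqref{phi}. Put also
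$$
P(z)=\sum_{a\le X}\frac{\mu(a)}{a^{1/2+z}},\qquad Q(z)=\frac{G(z)}{\zeta(\frac12+z)}-P(z).
$$
By construction $Q$ is holomorphic on $\Omega$.

\medskip
\noindent\emph{Step 1. The size of $1-G$.}
For $z\in\Omega$, call $\gamma$ \emph{near} if $|\gamma-t|\le L^{-1/2}$, and let $G^*(z)$ be the part of the product that comes from near ordinates. There are $O(L^5)$ other factors, counted with multiplicity. By \eqref{phi}, each differs from $1$ by $O(\exp(L^{1/10}-cL^{1/4}/\log(H+1)))$. Hence
\begin{equation}\label{near}
G(z)=G^*(z)\big(1+O(\exp(-L^{1/5}))\big)\qquad(z\in\Omega).
\end{equation}
For large $L$, either there is a single near ordinate and it is low, or all near ordinates are high. Let $\nu$ be their number, counted with multiplicity. By the Riemann--von Mangoldt formula and Littlewood's bound $S(t)\ll\log t/\log\log t$ \cite[Theorem 14.13]{titchmarsh}, we have $\nu\ll\log|t|/\log\log|t|$ whenever $\nu\ne0$, with an absolute constant. If $R$ is large, it follows that
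\begin{equation}\label{type}
\sum_{\gamma\ \text{near and high}}m_wL_\gamma\le L/2\le(1-\delta)L .
\end{equation}

Consider $\frac1{2\pi}\int_{-H}^H|1-G^*(it)|^2(\frac14+t^2)^{-1}dt$. By Plancherel's theorem, the $t$ near a given low ordinate contribute at most $(1+\kappa+o(1))m_w^2/(L|w|^2)$. For all other $t$ we use $|\phi_1|\le1$ on the imaginary axis to get
$$
|1-G^*(it)|^2\le4^\nu\sum_{\gamma\ \mathrm{near}}|\phi_1(iL_\gamma(t-\gamma))|^2 .
$$
Here $4^\nu\ll|\gamma|^{1/2}$ for each near $\gamma$. So these $t$ contribute at most an absolute constant times $L^{-1}\sum_{|\gamma|>R}|\gamma|^{-3/2}\log^2|\gamma|$, which is below $\kappa/L$ if $R$ is large. With \eqref{near} we obtain
\begin{equation}\label{mainterm}
\frac1{2\pi}\int_{-H}^H|1-G(it)|^2\frac{dt}{\frac14+t^2}\le\frac{(1+\kappa)C_0+\kappa+o(1)}L .
\end{equation}

\medskip
\noindent\emph{Step 2. The size of $Q$.}
Let $z\in\Omega$ with $\xi\le1$, and put $\xi^-=\max(0,-\xi)$. By Lemma \ref{known}(ii), and trivially when $|t|\le2$,
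$$
|\zeta(\tfrac12+z)|^{-1}\le L^{O(1)}\prod_{|\gamma-t|\le1}|z-i\gamma|^{-m_w}.
$$
This product has $O(\log L)$ factors, counted with multiplicity, and each factor that is not near is at most $L^{1/2}$. We pair the near factors with those of $G^*$, using $|1-\phi_m(z)|\ll|z|^me^{(1-\delta)\xi^-}$. By \eqref{near} and \eqref{type},
$$
|G(z)/\zeta(\tfrac12+z)|\le\exp\big(O(\log^2L)+(1-\delta)L\xi^-\big).
$$
Also $|P(z)|\le X$. For $\xi\ge\kappa$, \eqref{phi} gives
$$
G(z)=1+O(L^5e^{-\delta\xi\sqrt L})=1+O(X^{-\xi}),
$$
and for $\xi\ge1$ we have $1/\zeta(\frac12+z)-P(z)\ll X^{1/2-\xi}$. Altogether, on $\Omega$,
\begin{equation}\label{Q}
|Q(z)|\le e^{O(\log^2L)}\cdot
\begin{cases}X^{-\xi},&\xi\ge0,\\ e^{(1-\delta)L|\xi|},&\xi\le0.\end{cases}
\end{equation}

\medskip
\noindent\emph{Step 3. The density.}
Define
$$
b(u)=\frac1{2\pi i}\int_{-iH}^{iH}\phi_1(z/L^2)\,Q(z)\,e^{zu}\,dz .
$$
This function is real, by the symmetry of the zeros. On $\Omega$ the factor $\phi_1(z/L^2)$ is $O(\exp(-c\sqrt{|z|}/L))$. On the horizontal edges of $\Omega$ it is therefore $O(\exp(-cL/2-c\sqrt{|\xi|}/(2L)))$. We now move the path in three ways, using \eqref{Q} on the horizontal edges.

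For $u\le\log X$, push the path to $\xi=+\infty$. Only the horizontal edges remain, and they give
$$
b(u)\ll\frac{e^{-cL/3}}{1+\log X-u}.
$$
For $u\ge L$, push it to $\xi=-\eta$. This gives
$$
b(u)\ll\exp\big(O(\log^2L)-\delta L^{1/10}-\eta(u-L)\big)+\frac{e^{-cL/3}}{1+u-L}.
$$
Thus the $L_2$ norm of $b$ outside $[\log X,L]$ is $O(1/L)$. For any $u\ge0$, push the path to $\xi=\kappa$, where $Q\ll H^\kappa$ by Lemma \ref{known}(i). This gives $b(u)\ll H^{1+\kappa}e^{\kappa u}$, so $|b(u)|\le L^5e^{\kappa u}$ for large $L$.

Set $f(a)=a^{-1/2}b(\log a)$ on $[X,e^L]$, and $f=0$ elsewhere. Then $f$ has the required size. Let $\Psi(t)=\phi_1(it/L^2)$ for $|t|\le H$, and $\Psi(t)=0$ otherwise. With $s=\frac12+it$, Fourier inversion gives
$$
\int f(a)a^{-s}da=\Psi(t)Q(it)+\omega(t),\qquad\|\omega\|_{L_2(\Real)}\ll1/L .
$$
The Mellin transform of $\chi+F_X+\int f(a)\rho_a\,da$ is therefore
$$
\frac{\Psi(t)(1-G(it))}s+\frac{(1-\Psi(t))(1-\zeta(s)P(it))}s-\frac{\zeta(s)}s\,\omega(t).
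$$
The first term is controlled by \eqref{mainterm}, since $|\Psi|\le1$. The third has squared norm $O(L^{-2})$, since $\zeta(s)/s$ is bounded. In the second, $|1-\Psi(t)|\le2\min(1,|t|/L^2)$, and $\zeta(s)P(it)\ll_\epsilon(X|s|)^\epsilon$ for every $\epsilon>0$, by the Lindel\"of bound, Lemma \ref{known}(i) and partial summation. Its squared norm is thus $O(X^{2\epsilon}L^{-2+4\epsilon})$, which is $o(1/L)$ for small $\epsilon$.
\end{proof}

For a finite set $S$ of squarefree integers put $F(S)=\sum_{a\in S}\mu(a)\rho_a$. The next lemma does the work that Steinitz's lemma does for rearrangements of series in finite dimensions.

\begin{lemma}\label{order}
A finite set $S$ of squarefree integers greater than $X\ge2$ can be ordered so that every initial segment $S'$ satisfies
$$
\|F(S')-\lambda F(S)\|\ll X^{-1/5}
$$
for some $\lambda\in[0,1]$. The implied constant is absolute.
\end{lemma}

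\begin{proof}
For each sign of $\mu$, give the label $\rho(r\sqrt2)$ to the $r$th smallest element of $S$ with that sign. Order $S$ by increasing labels, breaking ties arbitrarily. Up to one element, an initial segment $S'$ consists of the elements with label less than some $\lambda\in[0,1]$. The number of $r\le M$ with $\rho(r\sqrt2)<\lambda$ is $\lambda M+O(\log2M)$ \cite[Ch.~2, Theorem 3.4]{KN}. So $F(S')-\lambda F(S)=\sum_{a>X}c_a\rho_a$, where $|c_a|\le1$ and $\sum_{a\le y}c_a\ll\log y$.

Let $s=\frac12+it$ and $T\ge X$. Plancherel's theorem gives
$$
\int_\Real\Big|\sum_{a>T}\frac{c_a}{a^s}\Big|^2\frac{dt}{|s|^2}
=2\pi\int_T^\infty\Big|\sum_{T<a\le y}c_a\Big|^2\frac{dy}{y^2}\ll\frac{\log^2T}T .
$$
The mean value theorem for Dirichlet polynomials gives
$$
\int_{T\le|t|\le2T}\Big|\sum_{a\le T}\frac{c_a}{a^s}\Big|^2\frac{dt}{|s|^2}\ll\frac{\log T}T .
$$
Use the first bound with $T=X$ on $|t|\le X$, and both bounds on the ranges $T\le|t|\le2T$ with $T=X,2X,4X,\dots$. In each range $|\zeta(s)|^2\ll T^{1/2}$. Hence $\|\sum c_a\rho_a\|^2\ll X^{-1/2}\log^2X$.
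\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Since $\|\rho_b\|=b^{-1/2}\|\rho_1\|$, the terms of the sum in \eqref{lower} with $b_k>n^2\log^2n$ have total norm $O(1/\log n)$. Applying \eqref{slow} to the other terms proves \eqref{lower}.

We turn to the construction. For each integer $L\ge L_1$, with $L_1$ large, take $f_L$ from Proposition \ref{density}, where $\kappa=\kappa_L\le1/30$ tends to $0$ sufficiently slowly. Let $I_k=(k^3,(k+1)^3]$. For $k\ge L^{60}$, let $n_{L,k}$ be $\int_{I_k}f_L$ rounded towards zero. The bound on $f_L$ gives, with an absolute constant,
\begin{equation}\label{demand}
\sum_{L_1\le L\le k^{1/60}}\int_{I_k}|f_L|\ll k^{6/60}\cdot k^2\cdot k^{1/10-3/2}=k^{7/10}.
\end{equation}
On the other hand $\sum_{a\le y}\mu^2(a)=6y/\pi^2+O(y^{1/2})$, and the Riemann hypothesis gives $\sum_{a\le y}\mu(a)\ll y^{3/5}$. So for large $k$ the interval $I_k$ contains $\gg k^2$ integers with $\mu=1$, and $\gg k^2$ with $\mu=-1$.

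Start with $S_{L_1-1}=\emptyset$ and $n_{L_1-1,k}=0$. Form $S_L$ from $S_{L-1}$ by adjoining all squarefree integers up to $L^{180}$ and, for each $k\ge L^{60}$, exactly $|n_{L,k}-n_{L-1,k}|$ unused integers of $I_k$ at which $\mu$ equals the sign of $n_{L,k}-n_{L-1,k}$. By \eqref{demand}, enough unused integers are always available. The sets $S_L$ are finite and increasing, and they exhaust the squarefree integers. For $k\ge L^{60}$ they satisfy
$$
\sum_{a\in S_L\cap I_k}\mu(a)=n_{L,k},\qquad|S_L\cap I_k|\ll k^{7/10}.
$$
Moreover
\begin{equation}\label{sizes}
\max S_L\le8e^L,\qquad|S_L|\le L^{180}+2\sum_{L'\le L}\int|f_{L'}|\le e^{L/2+o(L)}.
\end{equation}

For real $a\in I_k$, Plancherel's theorem and the Lindel\"of bound give
$$
\|\rho_a-\rho_{k^3}\|^2\ll k^{-3}\int_\Real|\zeta(s)|^2\min\Big(1,\frac{|s|}k\Big)^2\frac{dt}{|s|^2}\ll k^{-19/5}.
$$
Replacing every dilation in $I_k$ by $k^3$, we find for $k\ge L^{60}$ that
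$$
\Big\|F(S_L\cap I_k)-\int_{I_k}f_L(a)\rho_a\,da\Big\|\ll k^{7/10}\,k^{-19/10}+k^{-3/2}\ll k^{-6/5}.
$$
These errors add up to $O(L^{-12})$. By Proposition \ref{density},
$$
\|\chi+F(S_L)\|^2\le\frac{C_0+o(1)}L .
$$

List $S_{L_1}$ in any order, and then each $S_{L+1}\setminus S_L$ in turn, in the order given by Lemma \ref{order} with $X=L^{180}$. Let $|S_L|\le n\le|S_{L+1}|$. The $n$th partial sum lies within $O(L^{-36})$ of a convex combination of $F(S_L)$ and $F(S_{L+1})$. Hence, by \eqref{sizes},
$$
\Big\|\chi+\sum_{k\le n}\mu(a_k)\rho_{a_k}\Big\|^2\le\frac{C_0+o(1)}L\le\frac{C_0+o(1)}{2\log n}.
$$
Comparison with \eqref{lower} gives the asymptotic formula, and shows that $L\sim2\log n$. Comparison with \eqref{slow} and \eqref{sizes} gives $\log\max_{k\le n}a_k\sim L$.
\end{proof}

\end{document}
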